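\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Smooth extension at degenerate CR singularities]
{Smooth extension of CR functions at degenerate CR singularities in $\C^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n\times\R$, $n\ge1$, be a smoothly bounded domain whose CR singularities are finitely degenerate. This holds, for instance, if $\partial\Omega$ is real-analytic with finitely many CR singularities. We determine exactly when every smooth function on $\partial\Omega$ that extends holomorphically to the slices of $\Omega$ extends smoothly to $\overline\Omega$. The only obstruction is a point where $\Omega$ has the form $\pm s>\gamma(z)^k$, with $k\ge2$ and $\gamma$ smooth and positive off the origin. Neither ellipticity nor nondegeneracy is assumed. We also treat real-analytic boundaries with nonisolated CR singularities, and we show that finite degeneracy cannot be dropped for smooth boundaries.
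\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\C^n\times\R$ with $C^\infty$ boundary. Write $(z,s)$ for the coordinates and $\Omega_c=\{z:(z,c)\in\Omega\}$ for the slices. A slice is \emph{regular} if $c$ is a regular value of $s|_{\partial\Omega}$. Call $f\in C^\infty(\partial\Omega)$ \emph{admissible} if, on every regular slice, $f(\cdot,c)$ has a continuous extension that is holomorphic in $\Omega_c$. Our question is the following: \emph{For which $\Omega$ is every admissible $f$ the boundary value of a function $F\in C^\infty(\overline\Omega)$ that is holomorphic in $z$?} When such an $F$ exists, we say that $f$ \emph{extends smoothly}. If $n>1$ and the regular slices have connected boundaries, then the admissible functions are the smooth CR functions, and we are asking for a Hartogs--Bochner theorem.

The difficulty lies on the set $\Sigma$ of CR singularities, where $\partial\Omega$ is tangent to a plane $\{s=c\}$. Near $p\in\Sigma$, after a translation and possibly a change of the sign of $s$, the sets $\partial\Omega$ and $\overline\Omega$ are
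\begin{equation}\label{eq:MH}
M: s=\rho(z),\qquad H: s\ge\rho(z),\qquad\text{where }\rho(0)=0,\ d\rho(0)=0.
\end{equation}
The basic example of failure is $\rho=\|z\|^4$ with $f=\sqrt s=\|z\|^2$.

The study of such points goes back to Bishop~\cite{Bishop}, and they are central to the Levi-flat Plateau problem~\cite{DTZ}. Lebl, Noell, and Ravisankar~\cite{LNR1} proved that smooth extension holds if every CR singularity is nondegenerate and elliptic, that is, if the real Hessian of $\rho$ is positive definite. They gave the example above, and at a degenerate minimum of $\rho$ they obtained a continuous extension with bounded $z$-derivatives. For $n\ge2$ they later proved a local smooth extension theorem when the real Hessian is nonsingular and its Hermitian part has two positive eigenvalues~\cite{LNR3}. For real-analytic data and $n\ge2$ they obtained holomorphic extension when the Hermitian part is nonsingular~\cite{LNR2}, and then under a weaker rank condition on the quadratic terms~\cite{LNR4}. See~\cite{LNR5} for related work on approximation and hulls.

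The hypotheses in \cite{LNR1,LNR2,LNR3,LNR4} all concern the quadratic part of $\rho$. We impose no condition on it, and show that roots of $s$ are the only obstruction. Let $\hat\rho\in\C[[z,\bar z]]$ be the Taylor series of $\rho$. We say that $p$ is
\begin{itemize}
\item \emph{finitely degenerate} if $\|\nabla\rho(z)\|\ge c\|z\|^N$ near $0$ for some $c,N>0$;
\item a \emph{cap} if $\rho(z)>0$ for small $z\ne0$;
\item \emph{ramified} if $\hat\rho=\gamma^k$ for some $\gamma\in\C[[z,\bar z]]$ and $k\ge2$ (we allow $\gamma=0$).
\end{itemize}
A Morse critical point of any index is finitely degenerate and not ramified. By the \L ojasiewicz inequality, every isolated CR singularity of a real-analytic boundary is finitely degenerate.

In the local theorem, $M$ and $H$ are taken in $\{\|z\|<\delta,\ s<\eta\}$, where $\delta$ is small and $0<\eta<\min_{\|z\|=\delta}\rho$. Admissibility on $M$ is defined as above.

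\begin{thm}\label{thm:local}
Let $n\ge1$, and let $M$ and $H$ be given by \eqref{eq:MH}, where $\rho$ is smooth and $\rho(z)\ge c\|z\|^N$ for some $c,N>0$. Let $k$ be the largest integer such that $\hat\rho$ is a $k$th power. Then $\rho^{1/k}$ is smooth. The admissible functions on $M$ are exactly the functions $F(z,s^{1/k})$, where $F(z,t)$ is smooth on $\{\rho^{1/k}\le t<\eta^{1/k}\}$ and holomorphic in $z$.

In particular, every admissible function extends smoothly to $H$ if and only if $k=1$.
\end{thm}

The main result allows singularities of any shape.

\begin{thm}\label{thm:global}
Let $\Omega\subset\C^n\times\R$, $n\ge1$, be a bounded domain with smooth boundary, all of whose CR singularities are finitely degenerate. Then every admissible function extends smoothly if and only if no cap is ramified.
\end{thm}

Thus smooth extension of admissible functions holds for a generic domain, as it suffices that $s|_{\partial\Omega}$ be a Morse function. For real-analytic boundaries we also have a sufficient condition that does not require $\Sigma$ to be finite.

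\begin{thm}\label{thm:analytic}
Let $\Omega\subset\C^n\times\R$, $n\ge1$, be a bounded domain with real-analytic boundary. If no CR singularity is ramified, then every admissible $f\in C^\infty(\partial\Omega)$ extends smoothly.
\end{thm}

If the boundary and $f$ are real-analytic, then the smooth extensions given by these theorems continue holomorphically to a neighborhood in $\C^{n+1}$; see Proposition~\ref{prop:holo}.

It is pointed out in~\cite{LNR2} that a global theorem for smooth CR functions needs topological or geometric restrictions on the boundary. For finitely degenerate boundaries we can say what they are.

\begin{cor}\label{cor:CR}
Let $\Omega$ be as in Theorem~\ref{thm:global}, with $n>1$. Then every $f\in C^\infty(\partial\Omega)$ that is CR on $\partial\Omega\setminus\Sigma$ extends smoothly if and only if no cap is ramified and every component of every regular slice has connected boundary.
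\end{cor}

The condition of not being a power also appears in the factorization theorem of Mattei and Moussu~\cite{MM} for holomorphic first integrals. From~\cite{LNR1} we take the reduction to complex lines, the iteration on the boundary values of derivatives, and the use of Malgrange's theorem. The main new step is the formal problem for $n=1$. We write $\hat\rho$ as a polynomial in a series $g$ determined by $f$, and prove that this polynomial is a monomial.

The paper is arranged as follows. Sections~\ref{sec:fd} and~\ref{sec:top} contain examples and the necessity of our conditions. Section~\ref{sec:away} gives smoothness off $\Sigma$. Section~\ref{sec:poly} proves two lemmas on polynomials, which we use in Section~\ref{sec:formal} to solve the formal problem for $n=1$. Theorems~\ref{thm:local} and~\ref{thm:global} are proved in Section~\ref{sec:smooth}, and Theorem~\ref{thm:analytic} in Section~\ref{sec:analytic}. Section~\ref{sec:inf} gives a counterexample at an infinitely degenerate cap.

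\section{Finitely degenerate CR singularities}\label{sec:fd}

A hat denotes the Taylor series at the origin, and a function is \emph{flat} if this series is zero. A superscript $[N]$ denotes truncation of a series at degree $N$. We write $d=\ord\hat\rho$, and $\rho_d$ for the homogeneous part of degree $d$.

\begin{prop}\label{prop:root}
Let $\rho$ be as in \eqref{eq:MH}.
\begin{enumerate}[(i)]
\item If $\rho\ge c\|z\|^N$, then the origin is a finitely degenerate cap.
\item If the origin is finitely degenerate and $\hat\rho$ is a $k$th power, $k\ge2$, then $\rho$ has constant nonzero sign on a punctured neighborhood of $0$, and $|\rho|^{1/k}$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may take $N$ to be an integer. Near $0$ the polynomial $P=\hat\rho^{[N]}$ satisfies $P\ge\frac c2\|z\|^N$. It also satisfies the Bochnak--\L ojasiewicz inequality $\|z\|\,\|\nabla P\|\ge c'|P|$, which holds for every real-analytic germ vanishing at $0$~\cite{BL}. Since $\nabla(\rho-P)=O(\|z\|^N)$, the claim follows.

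(ii) If $\gamma^k$ is real, then $\bar\gamma$ is $\gamma$ times a root of unity, so $\gamma$ is a constant times a real series. By Borel's lemma, $\rho=\pm\gamma_0^k+e$ with $\gamma_0$ smooth and real and $e$ flat. Then $c\|z\|^N\le C|\gamma_0|+\|\nabla e\|$, so $|\gamma_0|\ge c'\|z\|^N$. Hence $\gamma_0$ has constant sign off $0$, and $e/\gamma_0^k$ is smooth and flat. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:nec}
If $\Omega$ has a finitely degenerate ramified cap, then some admissible function does not extend smoothly.
\end{prop}

\begin{proof}
Use the coordinates \eqref{eq:MH}, and let $\hat\rho$ be a $k$th power, $k\ge2$. For small $\delta$ and then small $\eta$, the set $\{\|z\|<\delta,\ \rho\le s<\eta\}$ is open and closed in $\overline\Omega\cap\{s<\eta\}$. Take $\chi\in C_c^\infty(-\eta,\eta)$ equal to $1$ near $0$. Let $F=\chi(s)s^{1/k}$ on this set and $F=0$ elsewhere. By Proposition~\ref{prop:root}, $F|_{\partial\Omega}$ is smooth, hence admissible. Its only possible extension is $F$, which is not $C^1$.
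\end{proof}

\begin{example}
Theorem~\ref{thm:local} gives smooth extension for $\rho=x^4+y^4$, where $z=x+iy\in\C$, and for $\rho=|z_1|^4+|z_2|^4$. It also does so for $\rho=\|z\|^4+(\Re z_1)^N$ with any $N\ge5$. Indeed, a power of order $4$ is a square. If $\hat\rho=\gamma^2$ with $\gamma=\|z\|^2+\cdots$, then $\gamma+\|z\|^2$ divides $(\Re z_1)^N$, which is impossible. So no finite jet of $\|z\|^4$ accounts for the failure of extension.
\end{example}

\section{The topology of the slices}\label{sec:top}

Corollary~\ref{cor:CR} follows from Theorem~\ref{thm:global} and the next observation.

\begin{prop}
Let $n>1$. Every admissible function is CR on $\partial\Omega\setminus\Sigma$. The converse holds for smooth functions if and only if every component of every regular slice has connected boundary.
\end{prop}

\begin{proof}
An admissible function is CR on the boundaries of the regular slices, and these are dense in $\partial\Omega\setminus\Sigma$ by Sard's theorem. The sufficiency of the condition is the classical Hartogs--Bochner theorem.

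Suppose that a component of a regular slice $\Omega_c$ has disconnected boundary. Over a small interval about $c$, $\partial\Omega$ is a product. Let $f$ be a cutoff function $\chi(s)$, with $\chi(c)=1$, on the family of hypersurfaces continuing one of the boundary components, and let $f=0$ elsewhere. Then $f$ is smooth and CR. It is not admissible, by boundary uniqueness for holomorphic functions.
\end{proof}

\section{Away from CR singularities}\label{sec:away}

Let $f$ be admissible, and let $F$ be its extension to the regular slices. Then $|F|\le\max|f|$. The regular values form an open set of full measure, and over this set $F$ is continuous in $\Omega$ by the Bochner--Martinelli formula. The next lemma rests on propagation of regularity along the slices, in the spirit of~\cite{HT}.

\begin{lemma}\label{lem:away}
Suppose every component of every slice has a boundary point outside $\Sigma$. Then $F$ extends to a smooth function on $\overline\Omega\setminus\Sigma$.
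\end{lemma}

\begin{proof}
Let $V\subset\C^n$ be open and connected, and let $J$ be an open interval. Suppose that $w$ is bounded and measurable on $V\times J$ and holomorphic in $z$ for almost every $s$. We claim that if $w$ is smooth on $V_0\times J$ for a ball $V_0\subset V$, then it is smooth on $V\times J$, up to a null set of $s$.

For $\chi\in C_c^\infty(J)$, the function $\int\chi(s)w(z,s)e^{-i\tau s}\,ds$ is holomorphic in $z$ and uniformly bounded. On a smaller ball it is $O(|\tau|^{-j})$ for all $j$. By the two-constants theorem it is $O(|\tau|^{-j\theta})$ on any given compact subset of $V$, with $\theta>0$ independent of $j$. Fourier inversion proves the claim.

Near a point of $\partial\Omega\setminus\Sigma$, choose a smooth extension $\tilde f$ of $f$ such that $\bar\partial_z\tilde f$ vanishes to infinite order on $\partial\Omega$. This is the construction in the proof of \cite[Theorem 2.3.2$'$]{Hormander}, carried to all orders with $s$ as a parameter. Let $w_1=F-\tilde f$ in $\Omega$ and $w_1=0$ outside. For regular $s$ the function $w_1$ is continuous in $z$, and $\bar\partial_zw_1=-1_\Omega\bar\partial_z\tilde f$. This form is smooth in $(z,s)$ and $\bar\partial_z$-closed. By the Dolbeault lemma with parameters, it is locally $\bar\partial_zw_2$ with $w_2$ smooth. The claim applies to $w_1-w_2$, which is smooth outside $\overline\Omega$.

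So $F$ is smooth up to the boundary near $\partial\Omega\setminus\Sigma$. Applying the claim to $F$ along each component of a slice gives smoothness in $\Omega$.
\end{proof}

In the coordinates \eqref{eq:MH}, regard $f$ as a function of $z$. By the chain rule, on $M\setminus\Sigma$,
\begin{equation}\label{eq:XY}
F_s=Yf:=\frac{\sum_l\rho_{z_l}f_{\bar z_l}}{\sum_l|\rho_{z_l}|^2},
\qquad
F_{z_l}=Y_lf:=f_{z_l}-\rho_{z_l}Yf .
\end{equation}
Iterating, we find that for $|\alpha|+i=j$,
\begin{equation}\label{eq:bound}
|\partial_z^\alpha\partial_s^iF|\le C_j\|\nabla\rho\|^{-2j}\sum_{|\beta|\le j}|D^\beta f|
\qquad\text{on }M\setminus\Sigma,
\end{equation}
where $D^\beta$ denotes derivatives in $z$ and $\bar z$.

\section{Polynomial case}\label{sec:poly}

In this section $A$ is a monic polynomial in one variable, of degree $m$, with $m_0\ge2$ distinct roots. A critical point $c$ of $A$ is \emph{free} if $A(c)\ne0$. Counted with multiplicity, there are $m_0-1$ free critical points.

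A path is \emph{descending} for a polynomial if the value of the polynomial moves along a ray toward $0$. The reverse of such a path is \emph{ascending}. From a point where the polynomial is nonzero and has local degree $e$, there issue $e$ paths of each kind.

\begin{lemma}\label{lem:rays}
Let $\mu>0$. Suppose $v(w)$ is holomorphic on an open set $U$ containing a left half-plane, and $A(v(w))=e^{-\mu w}$. Then the set of $\theta\in\R$ for which the line $\Im w=\theta$ is not contained in $U$ has lower density at least $\mu/(m\pi)$.
\end{lemma}

\begin{proof}
Let $c$ be a critical point with $|A(c)|$ maximal. A branch $\phi$ of $A^{1/m}$ maps $\{|A|>|A(c)|\}$ conformally onto the exterior of a disc. It takes two ascending paths from $c$ to two distinct rays. Far to the left we have $\phi(v(w))=\omega e^{-\mu w/m}$, with $\omega$ a fixed root of unity.

Suppose that $\omega e^{-i\mu\theta/m}$ is the direction of one of the two rays. If the line $\Im w=\theta$ lay in $U$, then $v$ would take the value $c$ on it. This is impossible, since $A'(v)v'\ne0$. Such $\theta$ form two disjoint arithmetic progressions with difference $2\pi m/\mu$.
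\end{proof}

\begin{lemma}\label{lem:hom}
Let $B$ be a polynomial such that $\rho_d(z)=z^dA(B(\bar z/z))$ is a real homogeneous polynomial of degree $d>0$ that is positive somewhere. Then there is no pair of functions $v_\sigma$, $\sigma=\pm1$, continuous on $\{z\ne0:\rho_d\le\sigma\}$ and holomorphic in the interior, such that
\[
A(v_\sigma(z))=\sigma z^{-d},\qquad\text{and}\qquad
v_\sigma(z)=B(\bar z/z)\ \text{ when }\rho_d(z)=\sigma .
\]
\end{lemma}

The set $\{\rho_d\le-1\}$ may be empty.

\begin{proof}
Suppose the pair exists. Put $L=A\circ B$, $\varphi(\theta)=\rho_d(e^{i\theta})$, and $\zeta^*=1/\bar\zeta$. Since $\rho_d$ is real, $L(\zeta)=\zeta^d\,\overline{L(\zeta^*)}$. Therefore
\begin{equation}\label{eq:reflect}
|L(\zeta^*)|=|\zeta|^{-d}|L(\zeta)|,\qquad \deg L=d-\ord_0L .
\end{equation}
Moreover $\Re(\zeta L'/L)=d/2$ at points of the unit circle where $L\ne0$. At such points $L'\ne0$, and descending paths of $L$ cross transversally into the unit disc $\D$. We will count the components of a subset of $\overline\D$ in two ways.

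\emph{Step 1: a winding number.} For $s\ge\varphi(\theta)$, $s\ne0$, put $v(\theta,s)=v_{\operatorname{sgn}s}(|s|^{-1/d}e^{i\theta})$. Then
\[
A(v(\theta,s))=se^{-id\theta},\qquad v(\theta,\varphi(\theta))=B(e^{-2i\theta}).
\]
For small $|s|$, the value $v$ is close to a root of $A$, and this root is locally constant in $(\theta,s)$. Let $I$ be a component of $\{\varphi\le0\}$. It is a point or a compact interval. The points with $s>0$ near $I\times\{0\}$ form a connected set, which contains points $(\theta,\varphi(\theta))$ tending to the ends of $I$. The points with small $s<0$ between two consecutive zeros of $\varphi$ in $I$ also form a connected set, which contains such points tending to both zeros. Hence $B(e^{-2i\theta})$ equals one root $\alpha_I$ at all zeros $\theta\in I$ of $\varphi$. Setting $v=\alpha_I$ on $I\times\{0\}$ makes $v$ continuous on $\{s\ge\varphi(\theta)\}$.

The image $V$ of $v$ is closed. It contains no free critical point. In the interior this follows by differentiating $A(v_\sigma)=\sigma z^{-d}$, and on the boundary it follows from $L'\ne0$.

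Let $v_0\notin V$. For $0\le\theta\le2\pi$, the loop $B(e^{-2i\theta})$ has the same winding number about $v_0$ as $v(\cdot,s)$ for large $s$, namely $-d/m$. Thus $B=v_0$ has $\ell=d/(2m)$ solutions in $\D$ and $\ell'=\deg B-\ell$ solutions outside $\overline\D$, with multiplicity. By \eqref{eq:reflect},
\begin{equation}\label{eq:ell}
\ell'\le\ell,\qquad\text{and}\qquad \ell'\le\ell-1\ \text{ if }L(0)=0 .
\end{equation}

\emph{Step 2: a lower bound.} Let $T$ be the union of all ascending paths of $A$ that start at free critical points, and put
\[
W=\C\setminus T,\qquad Z=\overline\D\cap B^{-1}(W).
\]
Each point of $W$ has a unique descending path. It stays in $W$ and ends at a root. Consequently every component of $Z$ contains a zero of $L$.

Let $\tau$ be the least value of $|A|$ at a free critical point. Then $\{|A|<\tau\}\subset W$. The set $\Gamma=\{e^{-2i\theta}:\varphi(\theta)\le0\}$ lies in $Z$, since $v(\theta,s)$, $\varphi(\theta)\le s\le0$, is a descending path without free critical points.

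The set $\overline\D\setminus Z$ is a finite graph. Its vertices are its points on the unit circle and the critical points of $L$ that it contains. Every edge ascends from a vertex in $\D$, and $\deg_\zeta L$ edges ascend from such a vertex $\zeta$. By Euler's formula, $Z$ has at least $1+\sum(\deg_\zeta L-1)$ components, where the sum is over the vertices in $\D$.

If $B(\zeta)$ is a free critical point of multiplicity $j$, then $\deg_\zeta L-1\ge j\deg_\zeta B$. By Step 1, therefore, $Z$ has at least $1+(m_0-1)\ell$ components.

\emph{Step 3: lifting a path.} By a \emph{node} we mean a zero of $L$ outside $\overline\D$, or a component of $\Gamma$. Its \emph{label} is the root of $A$ to which $B$ maps the zeros of $L$ in it.

Let $v_0\in W\setminus V$, and let its descending path $J$ end at the root $\alpha\ne v_0$, with limiting argument $\beta$ as seen from $\alpha$. By excluding finitely many values of $\arg A(v_0)$, we assume that $J$ is not tangent at $\alpha$ to the curve $B(\partial\D)$. Parametrize $B^{-1}(J)$ by $\deg B$ continuous lifts. Exactly $\ell'$ of them start outside $\overline\D$. Stop each of these when it first meets the circle, or else at its end. We claim that \emph{every node with label $\alpha$ contains one of these stopping points.}

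A lift cannot leave $\overline\D$. This proves the claim for zeros outside $\overline\D$. Now consider the node given by a component $I$ of $\{\varphi\le0\}$.

Suppose $I=\{\theta_0\}$. On the connected set of points with $s>0$ near $(\theta_0,0)$, the argument of $v-\alpha$ is nearly constant. So $B(e^{-2i\theta})$ approaches $\alpha$ from the same direction on both sides of $\theta_0$, and $B$ has even local degree at $e^{-2i\theta_0}$. Hence some lift arrives at this point from outside the disc.

Otherwise $I$ contains consecutive zeros $\theta'<\theta''$ with $\varphi<0$ between them. For $\theta'<\theta<\theta''$, let $\psi(\theta)$ be the limit of $\arg(v(\theta,s)-\alpha)$ as $s\uparrow0$. If $\alpha$ has multiplicity $k$, then $\psi(\theta)=\text{const}-d\theta/k$, so $\psi$ is decreasing. Its endpoint values are the directions from which $B(e^{-2i\theta})$, $\theta'<\theta<\theta''$, approaches $\alpha$.

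Let $e'$ and $e''$ be the local degrees of $B$ at the two ends of the arc. The point $e^{-2i\theta}$ moves clockwise, so $B$ maps the outward directions at these ends onto the intervals of directions
\[
(\psi(\theta'),\psi(\theta')+e'\pi)\qquad\text{and}\qquad(\psi(\theta'')-e''\pi,\psi(\theta'')).
\]
If $\beta$ lies in one of these modulo $2\pi$, then a lift arrives at that end from outside. If not, then $\beta\equiv\psi(\theta)$ for some $\theta\in(\theta',\theta'')$, because the three adjacent intervals have total length greater than $2\pi$. In that case one of $J$ and the path $v(\theta,s)$, $\varphi(\theta)\le s\le0$, contains the other. As $v_0\notin V$, the longer one is $J$. So a lift enters the disc at $e^{-2i\theta}$. This proves the claim.

\emph{Step 4: an upper bound.} Step 3 applies to every root $\alpha$. Indeed, increase $r$ until the component of $\{|A|<r\}$ containing $\alpha$ first has a critical point $c$ on its boundary. This component lies in $W$ and contains no other root. Since $c\notin V$, we can take $v_0$ in it close to $c$. Hence each label belongs to at most $\ell'$ nodes.

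The reflection $\zeta\mapsto\zeta^*$ takes each node to a connected subset of $Z$, and every nonzero zero of $L$ in $\overline\D$ lies in a reflected node.

Now take a free critical point $c$ with $|A(c)|=\tau$. By the maximum principle it is on the boundary of two different components of $\{|A|<\tau\}$. Let $\alpha_1$ and $\alpha_2$ be their roots, and apply Step 3 to both with $v_0$ very close to $c$. Every node labeled $\alpha_1$ or $\alpha_2$ is then joined, within $\{|\zeta|\ge1,\ |L|<\tau\}$, to a point very close to an exterior solution of $B=c$. There are at most $\ell'$ such solutions. By \eqref{eq:reflect}, their reflections are interior points of $Z$, and the reflected paths lie in $Z$. So the reflected nodes with these \emph{two} labels together meet at most $\ell'$ components of $Z$.

It follows that $Z$ has at most $(m_0-1)\ell'$ components, plus possibly one more if $L(0)=0$. By \eqref{eq:ell} the total is at most $(m_0-1)\ell$. This contradicts Step 2.
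\end{proof}

\section{Formal case}\label{sec:formal}

In this section $n=1$, and $H$ is given by \eqref{eq:MH} in $\{|z|\le\delta,\ |s|\le\delta\}$. For a formal series $\Phi$, we write $F\sim\Phi(z,s^{1/m})$ if each Taylor coefficient of $F(\cdot,s)$ at $z=0$ has the corresponding coefficient of $\Phi(z,s^{1/m})$ as its asymptotic expansion as $s\downarrow0$.

\begin{prop}\label{prop:formal}
Suppose $d<\infty$. Let $F\in C^\infty(H\setminus\{0\})$ be holomorphic in $z$, with
\begin{equation}\label{eq:growth}
|\partial_s^jF|\le C_j|z|^{-jN_1}\qquad(j\ge0)
\end{equation}
for some $N_1$. Suppose that $f(z)=F(z,\rho(z))$ extends smoothly across $0$. Then there are a divisor $m$ of $d$ and series $\gamma\in\C[[z,\bar z]]$ and $\Phi\in\C[[z,X]]$ such that
\[
\hat\rho=\gamma^m,\qquad \hat f=\Phi(z,\gamma),\qquad F\sim\Phi(z,s^{1/m}).
\]
If $\rho\le0$, then we can take $m=1$.
\end{prop}

Write $\hat\rho=z^a\varrho$ with $a$ maximal. Since $\hat\rho$ is real, $a$ is also the exact exponent of $\bar z$ in $\hat\rho$. So $d\ge2a$ and $\varrho(0)=0$. By Weierstrass division, $\cO=\C[[z,\bar z]]$ is a finite module over the power series ring $\cO_0=\C[[z,\varrho]]$.

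\begin{lemma}\label{lem:g}
There are $m\ge1$, a nonunit $g\in\cO$, and nonunits $p_i\in\C[[z]]$ such that
\begin{equation}\label{eq:P}
\varrho=P(z,g),\qquad P(z,X)=X^m+\sum_{i=2}^mp_i(z)X^{m-i}.
\end{equation}
Moreover, there are $\Phi_j,q\in\C[[z,u]]$, with $q\ne0$, and $Q\in\C[[z,u]][X]$ such that
\begin{equation}\label{eq:fg}
\hat f=\sum_{j<m}\Phi_j(z,\varrho)g^j,\qquad q(z,\varrho)\,g=Q(z,\varrho,\hat f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the field generated by $\cO_0$ and $\hat f$, and let $R=\cO\cap\mathcal K$. This ring is finite over $\cO_0$, local, and complete. Since $\cO$ is integrally closed, the normalized trace to $\mathcal K$ gives an $R$-linear projection $\pi\colon\cO\to R$.

Choose a nonunit $g\in R$ such that $g(0,\bar z)$ has least order. Every nonunit of $R$ has the form $x_1z+x_2g$ with $x_i\in\cO$. Applying $\pi$, we may take $x_i\in R$. So $z$ and $g$ generate the maximal ideal, and $R=\C[[z,g]]$.

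Thus $\varrho=P(z,g)$ for a power series $P$ with $P(0,X)\ne0$. We now change the generator $g$ to reach Levinson's normal form~\cite{Levinson}. By extracting a root, arrange that $P(0,X)=X^m$. For $j=1,2,\dots$ in turn, remove the terms $z^jX^{m-1}e(X)$ by the substitution $X\mapsto X-z^je(X)/m$. These substitutions converge $z$-adically and give \eqref{eq:P}. The first identity in \eqref{eq:fg} follows by Weierstrass division. The second says that $g\in\mathcal K$.
\end{proof}

One of the following holds near the origin:
\begin{enumerate}[(A)]
\item for every $N$, we have $\rho(z)\le|z|^N$ for all small $z$;
\item for some $N_0$, we have $\max_{|z|=r}\rho\ge r^{N_0}$ for all small $r$.
\end{enumerate}
Indeed, if (A) fails for $N$, then the semialgebraic set $\{\hat\rho^{[N]}>|z|^N/2\}$ accumulates at $0$. It therefore meets every small circle about $0$, which gives (B).

The next lemma carries formal identities from $M$ to the interior.

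\begin{lemma}\label{lem:transfer}
Let $E$ be a polynomial with $\ord E(z,\varrho,\hat f)\ge N$, and put $\mathcal E=E(z,s/z^a,F(z,s))$.
\begin{enumerate}[(i)]
\item For $s<0$ we have $|\mathcal E|\le C|z|^N$.
\item Assume \textup{(B)}, and let $\lambda>a$ and $K$ be given. If $N$ is large enough, independently of $E$, then $\mathcal E=O(s^K)$ as $s\downarrow0$ at the points of $H$ where $|z|$ is comparable to $s^{1/\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $M$ we have $\mathcal E=O(|z|^N)$. On $D_s=\{z:(z,s)\in H,\ |z|^a\ge|s|\}$ the function $\mathcal E$ is bounded uniformly in $s$. For small $s<0$ the set $D_s$ is the whole slice, and it omits $0$. The maximum principle for $\mathcal E/z^N$ gives (i).

For (ii), fix $0<\epsilon<\min(1/N_0,1/\lambda)$. For small $s>0$ choose $z_s$ with $|z_s|\le s^\epsilon$ and $\rho(z_s)\ge2s$. Then $|z_s|\ge cs^{1/d}$, and $|z-z_s|\ge cs$ on $D_s$. Let $k$ be a positive integer and $N\ge2k/\epsilon$. The function
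\[
\mathcal E\,z^k(z-z_s)^{-2k}
\]
is bounded on $\partial D_s$ uniformly in $s$. This is clear on $|z|=\delta$. On $M$ it is $O(|z|^{N-k})$ if $|z|\ge2|z_s|$, and $O(s^{\epsilon N-2k})$ otherwise. If $a>0$, then on $|z|^a=s$ it is $O(s^{k/a-2k/d})$, and $d\ge2a$.

The maximum principle now gives $\mathcal E=O(s^{\epsilon k})$ on $D_s\cap\{|z|=s^\epsilon\}$. Hence $|\mathcal E|\,|z|^{a\epsilon k}=O(s^{\epsilon k})$ on the whole boundary of $D_s\cap\{|z|\le s^\epsilon\}$. This function is subharmonic, so $|\mathcal E|\le C(s/|z|^a)^{\epsilon k}$ on that set. Since $\lambda>a$, it remains to take $k$ large.
\end{proof}

We will rescale as follows. For $\lambda>a$, $\sigma=\pm1$, and $t\downarrow0$, put
\[
F_t(z)=F(tz,\sigma t^\lambda),\qquad u_t(z)=\sigma t^{\lambda-a}z^{-a}.
\]
For any nonzero $q\in\C[[z,u]]$ and all large $N$,
\begin{equation}\label{eq:q}
q^{[N]}(tz,u_t)=t^e\bigl(q_*(z)+o(1)\bigr)
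\end{equation}
locally uniformly for $z\ne0$. Here $e$ and the nonzero Laurent polynomial $q_*$ do not depend on $N$. This holds because different monomials in $(z,u)$ give different monomials in $(t,z)$.

\begin{proof}[Proof of Proposition~\ref{prop:formal} in case \textup{(A)}]
Write $F=\sum c_l(s)z^l$ for $s>0$. For every $\epsilon>0$ and all small $s>0$, the slice contains the disc $|z|\le s^\epsilon$. By \eqref{eq:growth} and the Cauchy estimates, every derivative of $c_l$ is $O(s^{-1/2})$. By integration every derivative is bounded, so $c_l$ is smooth up to $s=0$. Thus $F\sim\Phi(z,s)$ for some $\Phi\in\C[[z,s]]$.

Take $\lambda=\max(N_1,d)+1$, and let $z$ range over a closed disc on which $\rho_d<0$. For small $t$ the function
\[
y\mapsto(F-\Phi^{[N]})(tz,yt^\lambda)
\]
is defined on $[-1,2]$. By the Cauchy estimates with $\epsilon=1/(2\lambda)$, it is $O(t^{N/2})$ on $[1,2]$. By \eqref{eq:growth} its $N$th derivative is $O(t^N)$, so it is within $O(t^N)$ of a polynomial in $y$ of degree less than $N$. Hence it is also $O(t^{N/2})$ at $y=-1$.

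Let $E(z,\varrho,X)$ be the minimal polynomial of $\hat f$ over $\cO_0$. Apply Lemma~\ref{lem:transfer}(i) to its truncations, and use \eqref{eq:q} with $\sigma=-1$. We find that the series $E(z,u,\Phi(z,z^au))$ is zero. Since $E$ is irreducible, it is linear, and $\hat f=\Phi(z,\hat\rho)$. This proves the proposition with $m=1$.
\end{proof}

For the rest of the section assume (B). Fix $\lambda>a$ and $\sigma$. Let $q$ be as in Lemma~\ref{lem:g}, and let $\Delta$ consist of $0$ and the zeros of $q_*$. With truncation applied to the coefficients of polynomials in $X$, define
\[
G_t=Q^{[N]}(tz,u_t,F_t)\big/q^{[N]}(tz,u_t).
\]
Given $K$, if $N$ is large enough, then
\begin{align}
P^{[N]}(tz,G_t)&=u_t+O(t^K),\label{eq:G1}\\
F_t&=\textstyle\sum_{j<m}\Phi_j^{[N]}(tz,u_t)\,G_t^j+O(t^K),\label{eq:G2}\\
G_t(z)&=g^{[N]}(tz)+O(t^K)\quad\text{when }\rho(tz)=\sigma t^\lambda.\label{eq:G3}
\end{align}
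These hold uniformly for $z$ in a compact subset of $\C\setminus\Delta$ with $\rho(tz)\le\sigma t^\lambda$. To get the first two, multiply by $(q^{[N]})^m$ and apply Lemma~\ref{lem:transfer} and \eqref{eq:q}. The third follows directly from \eqref{eq:fg} and \eqref{eq:q}.

\begin{lemma}\label{lem:monomial}
In case \textup{(B)}, $P(z,X)=X^m$.
\end{lemma}

\begin{proof}
Suppose not. Put $\nu=\min_i(\ord p_i)/i$ and $\mu=a+m\nu$. Give $z$ weight $1$ and $X$ weight $\nu$. The lowest weighted part of $P$ is
\[
P_*(z,X)=z^{m\nu}A(X/z^\nu).
\]
The monic polynomial $A$ has no term of degree $m-1$ and is not a monomial. So it has at least two distinct roots.

We first construct limits of $G_t$. Let $a<\lambda\le\mu$ and $\beta=(\lambda-a)/m$, and take $K>\mu$. Let $U$ be an open set such that, on each compact subset, $\rho(tz)<\sigma t^\lambda$ for small $t$. By \eqref{eq:G1} and Montel's theorem, a subsequence of $t^{-\beta}G_t$ converges on $U\setminus\Delta$ to a holomorphic solution $G$ of
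\begin{equation}\label{eq:limit}
z^aP_*(z,G)=\sigma\quad\text{if }\lambda=\mu,\qquad\quad z^aG^m=\sigma\quad\text{if }\lambda<\mu.
\end{equation}
Being locally bounded, $G$ extends to $U\setminus\{0\}$. It also extends continuously to smooth boundary arcs away from $0$, since its cluster sets there are finite and connected.

To find boundary values, add to $\Delta$ the finitely many points where \eqref{eq:limit} has a multiple root. Let $z_1\notin\Delta$ be the midpoint of a short segment. Suppose that one open half lies in $U$, and that at each point of the other open half $\rho(tz)>\sigma t^\lambda$ for small $t$. Moving along the segment from $U$, let $z_t$ be the first point where $\rho(tz)=\sigma t^\lambda$. Then $z_t\to z_1$. Up to $z_t$, the continuous function $t^{-\beta}G_t$ stays close to a single one of the separated roots of \eqref{eq:limit}. So, along the subsequence, \eqref{eq:G3} gives
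\begin{equation}\label{eq:bv}
G(z_1)=\lim t^{-\beta}g^{[N]}(tz_t).
\end{equation}

Let $b=\ord g$, and let $g_j$ be the part of $g$ of degree $j$. By \eqref{eq:P}, if $b\ge\nu$ then $d\ge\mu$. If $b<\nu$, then $\rho_d=z^ag_b^m$ and $d<\mu$. We obtain a contradiction in each of three cases.

\emph{Case 1: $\mu<d$, or $\mu=d$ and $\rho_d\le0$.} Take $\lambda=\mu$, $\sigma=1$, and $U=\C$. Then
\begin{equation}\label{eq:v}
v(w)=e^{-\nu w}G(e^w)
\end{equation}
is an entire solution of $A(v)=e^{-\mu w}$. This contradicts Lemma~\ref{lem:rays}.

\emph{Case 2: $\mu=d$ and $\rho_d$ is positive somewhere.} Here $\rho_d=z^aP_*(z,g_\nu)$. Since $\rho_d$ is not holomorphic, $\nu$ is an integer and $g_\nu=z^\nu B(\bar z/z)$ for a nonconstant polynomial $B$. For each sign $\sigma$, take $\lambda=d$ and $U=\{\rho_d<\sigma\}$. By \eqref{eq:bv} and continuity, $G=g_\nu$ on $\partial U$. The functions $v_\sigma=G/z^\nu$ contradict Lemma~\ref{lem:hom}.

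\emph{Case 3: $\mu>d$.} The exponents of $z$ and $\bar z$ in $\rho_d=z^ag_b^m$ are equal, so $m\mid a$. Hence $z^{a/m}g_b=\kappa h$, where $h$ is a real form of degree $d/m$ and $\kappa^m=\pm1$. With $\tilde g=\kappa^{-1}z^{a/m}g$ we have
\begin{equation}\label{eq:tilde}
\kappa^{-m}\hat\rho=\tilde g^m+\sum_{i=2}^m\tilde p_i(z)\tilde g^{m-i},\qquad\ord\tilde p_i\ge i\mu/m .
\end{equation}

Work in the ring of formal sums of homogeneous elements of $\C[z,\bar z,1/h]$ with degrees bounded below. In this ring let $r=\tilde g\,(1+\sum\tilde p_i\tilde g^{-i})^{1/m}$. It is the unique $m$th root of $\kappa^{-m}\hat\rho$ with initial term $h$, so it is real. Inverting the series gives
\[
\tilde g=r+\sum_{j\ge1}a_j(z)r^{-j},\qquad\ord a_j\ge(j+1)\mu/m .
\]
Not all $a_j$ vanish, because not all $\tilde p_i$ do. The order of $a_jr^{-j}$ is at least $\mu/m+j(\mu-d)/m$. Let $e>\mu/m$ be the least of these orders. Then $\ord\Im\tilde g\ge e$, and the part of $2i\Im\tilde g$ of degree $e$ is a finite sum
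\[
\sum_{j=1}^J\bigl(c_jz^{e+jd/m}-\bar c_j\bar z^{e+jd/m}\bigr)h^{-j},\qquad c_J\ne0 .
\]
This sum is a polynomial, so $h$ divides $\Im(c_Jz^{e+Jd/m})$. Therefore $h$ is a product of distinct real linear forms. In particular $z\nmid h$, so $a=0$. We conclude that $h$ changes sign across each of its $2b$ zero rays, and that
\begin{equation}\label{eq:im}
\ord\Im(g/\kappa)>\nu>b .
\end{equation}
There are three possibilities for $\rho_d=\pm h^m$. In each we take $\sigma=1$.

Suppose $m$ is even and $\rho_d=h^m$. Take $\lambda=d$ and the connected set $U=\{|h|<1\}$. By \eqref{eq:limit}, $G$ is constant. By \eqref{eq:bv}, both $\kappa$ and $-\kappa$ are boundary values of $G$, a contradiction.

Suppose $m$ is odd. Take $\lambda=\mu$, and let $U$ be a sector between consecutive zero rays on which $\rho_d<0$. By \eqref{eq:bv} and \eqref{eq:im}, $G/\kappa$ is real on both edges. By repeated Schwarz reflection, $G(e^w)$ continues from a strip to an entire function. Then \eqref{eq:v} contradicts Lemma~\ref{lem:rays}.

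Finally suppose $m$ is even and $\rho_d=-h^m$. Put $x=\Re\tilde g^{[N]}$ with $N$ large. By \eqref{eq:tilde} and \eqref{eq:im},
\[
\rho=-x^m+O\Bigl(\sum_{i=1}^m|z|^{i\nu}|x|^{m-i}\Bigr)\le C|z|^\mu .
\]
So with $\lambda=\mu$ we can take $U$ to be the union of $\{h\ne0\}$ and a small disc about $0$. The horizontal lines not contained in the domain of \eqref{eq:v} then have density at most $b/\pi$. Lemma~\ref{lem:rays} requires density at least $\nu/\pi$, contrary to $\nu>b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal} in case \textup{(B)}]
We now have $\hat\rho=z^ag^m$. Comparing exponents of $\bar z$ gives $m\mid a$, and hence $m\mid d$. Write $\hat f=\sum c_{ij}z^ig^j$.

Take $\lambda=d$ and $\sigma=1$. Fix a circle $|z|=r_0$ that avoids $\Delta$ and bounds a closed disc in $\{\rho_d<1\}$. On this circle, \eqref{eq:G1} gives
\[
G_t=\omega\,t^{(d-a)/m}z^{-a/m}+O(t^{K-d}),\qquad\omega^m=1.
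\]
By continuity, $\omega$ is independent of $z$ and of small $t$. Fix a value of $\omega$ that occurs for arbitrarily large $K$. By \eqref{eq:G2}, on the circle $|z|=r_0s^{1/d}$ the function $F(z,s)$ has the asymptotic expansion
\[
\sum_{i,j} c_{ij}\,\omega^jz^{i-aj/m}s^{j/m}.
\]
Compare Laurent coefficients in $z$. Since $F$ is holomorphic inside the circle, no negative power of $z$ occurs. So this sum is $\Phi(z,s^{1/m})$ for a power series $\Phi$, and $F\sim\Phi(z,s^{1/m})$. With $\gamma=\omega^{-1}z^{a/m}g$ we have $\gamma^m=\hat\rho$ and $\hat f=\Phi(z,\gamma)$.
\end{proof}

\section{Smooth case}\label{sec:smooth}

We return to arbitrary $n$. Let $f$ be admissible, and suppose that its extension $F$ is smooth on $\overline\Omega\setminus\Sigma$.

\begin{lemma}\label{lem:lines}
Let $p\in\Sigma$ be given by \eqref{eq:MH}, with $d<\infty$. Suppose that on each line in a dense set of complex lines through $0$, an inequality $\|\nabla\rho\|\ge c\|z\|^N$ holds near $0$. If $p$ is not ramified, or if $\rho\le0$, then $\hat f=\Phi(z,\hat\rho)$ for some $\Phi\in\C[[z,s]]$.
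\end{lemma}

\begin{proof}
Discard the lines on which $\rho_d$ vanishes identically. The remaining set is still dense. On such a line, with coordinate $\zeta$, the function $\zeta^{2jN}\partial_s^jF$ is bounded on $M$ by \eqref{eq:bound}. It is also bounded over a small fixed circle $|\zeta|=\delta$, which stays away from $\Sigma$. The maximum principle gives \eqref{eq:growth}, so Proposition~\ref{prop:formal} applies on the line.

A homogeneous polynomial of given degree is determined linearly by its restrictions to finitely many of our lines. Hence $F\sim\Psi(z,s^{1/d})$ for some $\Psi\in\C[[z,X]]$. If $\rho\le0$, then $m=1$ on every line. In that case $\Psi(z,s^{1/d})=\Phi(z,s)$ for a power series $\Phi$. The identity $\hat f=\Phi(z,\hat\rho)$ holds on a dense set of lines, hence everywhere.

Suppose that $p$ is not ramified, and put
\[
\Pi(z,s,X)=\prod_{\omega^d=1}\bigl(X-\Psi(z,\omega s^{1/d})\bigr)\in\C[[z,s]][X].
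\]
By Proposition~\ref{prop:formal}, $\Pi(z,\hat\rho,\hat f)$ vanishes on a dense set of lines, so it is zero. The ring $\C[[z,\bar z]]$ is integrally closed, so $\hat\rho$ is not a proper power in its fraction field. By Kummer theory, $T^d-\hat\rho$ is irreducible over that field. Thus $\C[[z,\bar z]][T]/(T^d-\hat\rho)$ is a domain, with basis $1,T,\dots,T^{d-1}$. In this domain, $\hat f=\Psi(z,\omega T)$ for some $\omega$. Comparing the coefficients of $1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Necessity is Proposition~\ref{prop:nec}. Suppose no cap is ramified, and let $f$ be admissible. The set $\Sigma$ is finite, so $F$ is smooth off $\Sigma$ by Lemma~\ref{lem:away}.

Let $p\in\Sigma$. If $p$ is ramified, then it is not a cap, so $\rho\le0$ by Proposition~\ref{prop:root}(ii). In either case Lemma~\ref{lem:lines} gives $\hat f=\Phi(z,\hat\rho)$. The boundary value of $F-\Phi^{[N]}$ then vanishes to order greater than $N$ at $p$. Apply \eqref{eq:bound} to this function with $N$ large. Since $p$ is finitely degenerate, any given derivative of $F$ is bounded on $M\setminus\{p\}$ near $p$.

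So each derivative of $F$ is bounded on $\partial\Omega\setminus\Sigma$. By the maximum principle on the regular slices, it is bounded in $\Omega$. Hence $F\in C^\infty(\overline\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:root}, $\rho^{1/k}$ is smooth and defines a finitely degenerate cap. This cap is not ramified, since $k$ is maximal. The substitution $t=s^{1/k}$ does not change the slices, so it preserves admissibility. The preceding proof is local in the real variable, and it applies to $\{t\ge\rho^{1/k}\}$. It shows that every admissible function has the stated form. The converse is clear. If $k>1$, then $s^{1/k}$ is admissible and does not extend smoothly.
\end{proof}

\section{The real-analytic case}\label{sec:analytic}

We use Malgrange's theorem \cite[Chapter VI, Theorem 1.1$'$]{Malgrange}: a smooth function is a smooth multiple of a given real-analytic function if its Taylor series at every point is a multiple of the Taylor series of that function.

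\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
In any chart \eqref{eq:MH}, $\rho\not\equiv0$, and the critical set $S$ of $\rho$ has real dimension at most $2n-2$. Otherwise, at a generic point of a hypersurface $\{y=0\}\subset S$, the function $\rho$ would be a constant plus a unit times $y^k$, $k\ge2$. That point would be ramified.

A set of dimension at most $2n-2$ does not separate $\C^n$, so it cannot contain the boundary of a bounded open set. Thus Lemma~\ref{lem:away} applies.

Apply Sard's theorem to the projections of the strata of $S\setminus\{0\}$ to $\mathbb{CP}^{n-1}$. Almost every complex line through $0$ meets $S$ in a countable real-analytic set, which must be discrete. On such a line the \L ojasiewicz inequality gives $\|\nabla\rho\|\ge c\|z\|^N$. So Lemma~\ref{lem:lines} applies at every point of $\Sigma$.

In a chart, let $\mathcal A$ be the class of smooth functions whose Taylor series at every point $z_0$ has the form $\Phi(z-z_0,\rho-\rho(z_0))$. Then $f\in\mathcal A$, by the above on $\Sigma$ and by the smoothness of $F$ elsewhere. For $f_1\in\mathcal A$, the numerator of $Yf_1$ in \eqref{eq:XY} is formally $\Phi_s$ times the denominator at every point. By Malgrange's theorem $Yf_1$ is smooth, and its Taylor series are given by $\Phi_s$. Thus $Y$ preserves $\mathcal A$, and then so does each $Y_l$.

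By \eqref{eq:XY}, every derivative of $F$ is therefore bounded on $\partial\Omega\setminus\Sigma$. We conclude with the maximum principle as before.
\end{proof}

\begin{prop}\label{prop:holo}
Suppose we are in the setting of Theorem~\ref{thm:local} with $k=1$, of Theorem~\ref{thm:global} with no ramified cap, or of Theorem~\ref{thm:analytic}. If the boundary and the admissible function $f$ are real-analytic, then $F$ extends holomorphically to a neighborhood of $H$, respectively $\overline\Omega$, in $\C^{n+1}$.
\end{prop}

\begin{proof}
At a point of $\Sigma$ we have $\hat f=\Phi(z,\hat\rho)$. By the theorem of Eakin and Harris~\cite{EH}, a formal series converges if its composition with a generically submersive holomorphic map germ converges. The complexification of $z\mapsto(z,\rho)$ is such a map, so $\Phi$ converges. At CR points, $f$ has a local holomorphic extension by Severi's theorem.

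At CR points the derivatives of $F$ are determined by $f$, so they agree with those of these local extensions. By compactness,
\[
|\partial_z^\alpha\partial_s^jF|\le C^{1+|\alpha|+j}\,\alpha!\,j!
\]
on $\partial\Omega\setminus\Sigma$. In the local case this holds over each compact interval of $s$. The maximum principle gives the same estimates inside. So the Taylor series of $F$ converge on polydiscs of locally uniform radius, and they define the extension.
\end{proof}

\section{Infinitely degenerate CR singularities}\label{sec:inf}

For smooth boundaries, it is not enough that a cap be an isolated CR singularity and not ramified. Thus the lower bound in Theorem~\ref{thm:local} cannot be replaced by positivity of $\rho$.

\begin{example}
Let $z=x+iy\in\C$, put $\epsilon(x)=e^{-1/x^2}$, and let
\[
\rho=\bigl(y^2+\epsilon(x)\bigr)^2|z|^2 .
\]
Off the origin $x\rho_x+y\rho_y>0$, so the origin is a cap and is the only CR singularity. The series $\hat\rho=y^4z\bar z$ is not a power.

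Choose $\psi\in C_c^\infty(\C)$ that equals $\epsilon$ on $\R$ near $0$, and such that $\psi_{\bar z}$ vanishes to infinite order on $\R$. Then $\psi$ is flat at $0$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. The function $\chi(y^6/s)\psi_{\bar z}$ is smooth for $s\ge0$ and vanishes to infinite order at $s=0$. The same is true of its Cauchy transform $w(z,s)$, which satisfies $w_{\bar z}=\chi(y^6/s)\psi_{\bar z}$.

On $H$ we have $y^6\le s$, so $F=\sqrt s\,(\psi-w)$ is holomorphic in $z$. Its boundary value
\[
f=\bigl(y^2+\epsilon(x)\bigr)|z|\,\psi-(\sqrt s\,w)\big|_{s=\rho}
\]
is smooth, because $\psi$ is flat at $0$. Hence $f$ is admissible. At the points of $M$ over the real axis, however, $F_s=1/(2|x|)+O(1)$. So $f$ does not extend smoothly.
\end{example}

\end{document}
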